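\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=150mm,top=30mm,bottom=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diver}{\operatorname{div}}

\title{A short proof of the sharp scattering threshold\\ for the 2D focusing-focusing cubic-quintic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
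We give a short proof of Luo's theorem on scattering below the normalized ground states of the 2D cubic-quintic nonlinear Schr\"odinger equation with two focusing nonlinearities. An interaction Morawetz estimate bounds $\|u\|_{L^6_{t,x}}^6$ by a constant plus an arbitrarily small multiple of $\|u\|_{L^4_{t,x}}^4$. A comparison with the cubic equation gives a linear bound in the opposite direction, and the two estimates close. As in the original proof, we use Dodson's theorem for the cubic equation. The profile decomposition, the induction on mass and energy and the minimal blow-up solution are no longer needed.
\end{abstract}

\section{Introduction and main results}
This paper is concerned with the long time behaviour of the cubic-quintic nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
i\pt_t u+\Delta u+|u|^2u+|u|^4u=0\quad\text{in $\R\times\R^2$}.
\end{equation}
Equations of this type describe optical media and Bose gases with two-body and three-body interactions, both of which are attractive in \eqref{NLS}. The cubic term is $L^2$-critical, while the quintic term is $L^2$-supercritical and energy-subcritical.

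Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q-Q^3=0$. If the sign of the quintic term is reversed, then scattering holds for all $H^1$ data with $\|u_0\|_2\le\|Q\|_2$. This is due to Cheng \cite{Cheng} for strict inequality, and to Murphy \cite{Murphy} (radial data) and Yang, Zhang and Liu \cite{YZL} (general data) for equality. For \eqref{NLS} the threshold also involves the energy. Define the mass, the energy and the virial by
\begin{align*}
\mM(f)&:=\|f\|_2^2,\\
\mH(f)&:=\tfrac12\|\nabla f\|_2^2-\tfrac14\|f\|_4^4-\tfrac16\|f\|_6^6,\\
\mK(f)&:=\|\nabla f\|_2^2-\tfrac12\|f\|_4^4-\tfrac23\|f\|_6^6,
\end{align*}
and for $c\in(0,\mM(Q))$ put
\begin{equation}\label{mc}
m_c:=\inf\{\mH(f):f\in H^1(\R^2),\ \mM(f)=c,\ \mK(f)=0\}.
\end{equation}
Soave \cite{Soave} showed that $m_c$ is positive and is attained by the profile of a standing wave. He also showed that finite variance data with $\mM(u_0)=c$, $\mH(u_0)<m_c$ and $\mK(u_0)<0$ lead to blow-up. The scattering counterpart is the main theorem of Luo \cite{Luo}. Our aim is to give a new proof of it.

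\begin{theorem}[{\cite[Thm.~1.2]{Luo}}]\label{main}
Let $u_0\in H^1(\R^2)$ satisfy
\[
\mM(u_0)<\mM(Q),\qquad \mH(u_0)<m_{\mM(u_0)},\qquad \mK(u_0)>0.
\]
Then the solution $u$ of \eqref{NLS} with $u(0)=u_0$ is global, and there are $\phi_\pm\in H^1(\R^2)$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}\phi_\pm\|_{H^1}=0.
\]
Moreover, if $c=\mM(u_0)$ and $\mH(u_0)\le h<m_c$, then
\begin{equation}\label{uniform}
\|u\|_{L^4_{t,x}(\R)}+\|u\|_{L^6_{t,x}(\R)}\le C(c,h).
\end{equation}
\end{theorem}

The proof in \cite{Luo}, which is the only earlier one we know of, follows the scheme of Kenig and Merle \cite{KM}. It uses Cheng's profile decomposition, a stability theory in $H^{1/2}$, and an induction on the mass-energy functional of \cite{KOPV}, which requires continuity and monotonicity of $c\mapsto m_c$. The resulting minimal blow-up solution is excluded by controlling its centre and applying a virial argument. Large scale profiles are handled by Dodson's theorem \cite{Dodson} on the cubic NLS.

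Of these ingredients we keep only Dodson's theorem. Apart from it, we use the local theory, the Strichartz estimates and Gagliardo-Nirenberg inequalities, and nothing about $m_c$ except its definition. Some input on the cubic equation is unavoidable, since \eqref{uniform} implies Dodson's bound (Remark \ref{necessity}). The results of \cite{Luo} in dimensions $d\ge3$ are not discussed here.

\subsubsection*{Roadmap for the proof of Theorem \ref{main}}
We prove that for every compact interval $I$ and every $\eps\in(0,1]$
\begin{align}
\|u\|^6_{L^6_{t,x}(I)}&\lesssim e^{1/\eps^2}+\eps\Big(\|u\|^4_{L^4_{t,x}(I)}+\|u\|^6_{L^6_{t,x}(I)}\Big),\label{A}\\
\|u\|^4_{L^4_{t,x}(I)}&\lesssim 1+\|u\|^6_{L^6_{t,x}(I)},\label{B}
\end{align}
with implicit constants depending only on $c$ and $h$. Inserting \eqref{B} into \eqref{A} and taking $\eps$ small gives \eqref{uniform}, and scattering follows.

For \eqref{B} we regard the quintic term as a forcing term in the cubic NLS. This idea is taken from Tao, Visan and Zhang \cite{TVZ}, who combined it with a global Morawetz bound in the defocusing case.

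The estimate \eqref{A} is of interaction Morawetz type \cite{CKSTT,CGT,PV}. For focusing equations, the use of a weight that is quadratic up to a radius $R$, followed by a logarithmic average in $R$, is due to Dodson \cite{Dodson} and Dodson and Murphy \cite{DM}. Bellazzini, Dinh and Forcella \cite{BDF} applied it to combined nonlinearities in 3D. We also discard the phase of $u$ by convexity, as in Planchon and Vega \cite{PV} and, for a focusing problem, Su and Zhao \cite{SZ}.

The closest method is that of \cite{DM}. There the errors have size $\eps|I|$, so one obtains smallness on average in time and then needs a separate scattering criterion. That criterion relies on $d\ge3$ and on a mass-supercritical nonlinearity (see \cite{ADM} for radial data in 2D). The new point here is to bound the localization error by $\eps\|u\|^4_{L^4_{t,x}(I)}$ instead, so that \eqref{B} can absorb it. This is possible because points in the plane have zero capacity: there are cut-off functions with arbitrarily small Dirichlet integral.

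\subsubsection*{Outline of the paper}
Section \ref{sec prelim} states the results that we quote. In Section \ref{sec var} we show that the virial is coercive on all functions dominated by $|u(t)|$. Section \ref{sec mor} contains the proof of \eqref{A}. In Section \ref{sec proof} we prove \eqref{B} and Theorem \ref{main}.

\subsection{Notation and definitions}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and $L^q_tL^r_x(I)$ and $L^q_{t,x}(I)$ for the Lebesgue spaces on $I\times\R^2$. Repeated indices are summed. We set
\[
\|z\|_{S(I)}:=\|z\|_{L^\infty_tL^2_x(I)}+\|z\|_{L^3_tL^6_x(I)},\qquad
\|z\|_{N(I)}:=\|z\|_{L^{3/2}_tL^{6/5}_x(I)},
\]
and
\[
T_\ld f(x):=\ld f(\ld x),\qquad F(f):=|f|^2f+|f|^4f,\qquad G(f):=\tfrac12|f|^4+\tfrac23|f|^6.
\]
With this notation,
\begin{equation}\label{HK}
\mK(f)=\|\nabla f\|_2^2-\int G(f)\,dx,\qquad \mH(f)=\tfrac12\mK(f)+\tfrac16\|f\|_6^6.
\end{equation}

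\section{Auxiliary preliminaries}\label{sec prelim}
We use the following standard facts from \cite[Sec.~2.3 and 4.4]{Caz}. For $u_0\in H^1(\R^2)$, equation \eqref{NLS} has a unique maximal solution $u\in C(I_{\max};H^1)$. It conserves $\mM$ and $\mH$, it satisfies $u,\nabla u\in S(I)$ for compact $I\subset I_{\max}$, and it is global if it stays bounded in $H^1$. The Strichartz estimates give an absolute constant $C_0$ such that, for $t_0\in I$,
\begin{equation}\label{strichartz}
\|z\|_{S(I)}\le C_0\big(\|z(t_0)\|_2+\|(i\pt_t+\Delta)z\|_{N(I)}\big),\qquad
\Big\|\int_Ie^{-it\Delta}g(t)\,dt\Big\|_2\le C_0\|g\|_{N(I)}.
\end{equation}
We also need Weinstein's sharp Gagliardo-Nirenberg inequality \cite{Weinstein},
\begin{equation}\label{GN}
\tfrac12\|f\|_4^4\le\frac{\mM(f)}{\mM(Q)}\|\nabla f\|_2^2\qquad\text{for $f\in H^1(\R^2)$},
\end{equation}
and the following theorem.

\begin{theorem}[Dodson \cite{Dodson}]\label{dodson}
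For every $c\in(0,\mM(Q))$ there is $L=L(c)<\infty$ with the following property. If $v_0\in L^2(\R^2)$ and $\mM(v_0)=c$, then
\begin{equation}\label{cubic}
i\pt_tv+\Delta v+|v|^2v=0,\qquad v(0)=v_0
\end{equation}
has a global solution $v\in C(\R;L^2)$, which conserves mass and satisfies $\|v\|_{L^4_{t,x}(\R)}\le L$.
\end{theorem}

Such a solution belongs to $S(\R)$ by the Strichartz estimates, because $|v|^2v\in L^{4/3}_{t,x}(\R)$. By Cauchy-Schwarz we have $\|f\|_4^4\le\|f\|_2\|f\|_6^3$ and $\|f\|_3^6\le\|f\|_2^2\|f\|_4^4$, so that
\begin{equation}\label{holder}
\|z\|_{L^4_{t,x}(I)}\le\|z\|_{S(I)},\qquad
\big\||z|^2\big\|^3_{L^3_tL^{3/2}_x(I)}\le\|z\|^2_{L^\infty_tL^2_x(I)}\|z\|^4_{L^4_{t,x}(I)}.
\end{equation}
All the perturbation theory we need is contained in one linear estimate.

\begin{lemma}\label{linear}
Let $I=[t_0,t_1]$ and $z\in C(I;L^2)\cap S(I)$. Suppose that
\[
|(i\pt_t+\Delta)z|\le V|z|+|g|,\qquad \|V\|_{L^3_tL^{3/2}_x(I)}\le B.
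\]
Then $\|z\|_{S(I)}\le C(B)\big(\|z(t_0)\|_2+\|g\|_{N(I)}\big)$.
\end{lemma}

\begin{proof}
Split $I$ into at most $1+(2C_0B)^3$ intervals $J=[s,s']$ on which the norm of $V$ is at most $(2C_0)^{-1}$. By H\"older, $\|Vz\|_{N(J)}\le(2C_0)^{-1}\|z\|_{S(J)}$. Hence \eqref{strichartz} gives $\|z\|_{S(J)}\le2C_0(\|z(s)\|_2+\|g\|_{N(I)})$. Since $\|z(s')\|_2\le\|z\|_{S(J)}$, the claim follows by iteration.
\end{proof}

\section{Variational estimates}\label{sec var}
From now on $u$ is the solution in Theorem \ref{main}, $c=\mM(u_0)$, and $h$ is a number with $\mH(u_0)\le h<m_c$. Since $\mK(u_0)>0$, we have $c>0$ and, by \eqref{HK}, $h>0$. \emph{Implicit constants depend only on $c$ and $h$.} Define $\delta\in(0,\frac12)$ by
\[
2\delta:=\Big(1-\sqrt{h/m_c}\Big)\Big(1-\frac{c}{\mM(Q)}\Big).
\]

\begin{lemma}\label{coercive}
The solution $u$ is global, and for all $t\in\R$
\begin{equation}\label{apriori}
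\|u(t)\|_6^6\le6h,\qquad\|\nabla u(t)\|_2^2\le\delta^{-1}\mH(u_0)\le\delta^{-1}h.
\end{equation}
Moreover, every $f\in H^1(\R^2)$ with $|f|\le|u(t)|$ satisfies
\begin{equation}\label{coer}
\int G(f)\,dx\le(1-2\delta)\|\nabla f\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in H^1(\R^2)$ with $0<\mM(f)\le c$. Put $X(f):=\|\nabla f\|_2^2-\frac12\|f\|_4^4$ and $Y(f):=\|f\|_6^6$. By \eqref{GN},
\begin{equation}\label{Xpos}
X(f)\ge\Big(1-\frac c{\mM(Q)}\Big)\|\nabla f\|_2^2>0.
\end{equation}
We claim that
\begin{equation}\label{XY}
m_c\le\frac{3X(f)^2}{8Y(f)}.
\end{equation}
Suppose first that $\mM(f)=c$. The quantity $\mK(T_\ld f)=\ld^2X(f)-\frac23\ld^4Y(f)$ vanishes for $\ld^2=3X(f)/(2Y(f))$. For this $\ld$, \eqref{mc} and \eqref{HK} give $m_c\le\mH(T_\ld f)=\frac16\ld^4Y(f)$, which is \eqref{XY}. If $\mM(f)<c$, choose $\mu>1$ with $\mM(\mu f)=c$. Then \eqref{XY} for $\mu f$ implies \eqref{XY} for $f$, since $0<X(\mu f)\le\mu^2X(f)$ and $Y(\mu f)=\mu^6Y(f)$.

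If in addition $Y(f)\le6h$, then \eqref{XY} yields $(\frac23Y(f))^2\le\frac83hY(f)\le\frac h{m_c}X(f)^2$. Together with \eqref{Xpos}, this shows that
\begin{equation}\label{Kcoer}
\mK(f)=X(f)-\tfrac23Y(f)\ge2\delta\|\nabla f\|_2^2\qquad\text{whenever $\mM(f)\le c$ and $\|f\|_6^6\le6h$}.
\end{equation}

Since $\mM(u(t))=c$ and $\mH(u(t))<m_c$, the continuous function $\mK(u(t))$ never vanishes. It is therefore positive on $I_{\max}$, and \eqref{HK} gives $\|u(t)\|_6^6\le6h$ and $\mK(u(t))\le2\mH(u_0)$. Thus \eqref{Kcoer} applies to every $f\in H^1$ with $|f|\le|u(t)|$, which proves \eqref{coer}. The choice $f=u(t)$ gives the gradient bound, and hence $I_{\max}=\R$.
\end{proof}

\section{The interaction Morawetz estimate}\label{sec mor}
We write $A:=|u|$ and $\rho:=|u|^2$, and we suppress the time variable. Recall that $A\in H^1$ and $|\nabla A|\le|\nabla u|$. For $R>0$ let
\[
w_R(x):=\big(1+|x|^2/R^2\big)^{-1/2}.
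\]

\begin{lemma}\label{morawetz}
For every $R>0$ and every compact interval $I$,
\begin{equation}\label{mor}
\int_I\iint\Big(w_R^3(x-y)|\nabla A(x)|^2-w_R(x-y)G(u(x))\Big)\rho(y)\,dx\,dy\,dt\lesssim R.
\end{equation}
\end{lemma}

\begin{proof}
Let $a(x):=R\sqrt{R^2+|x|^2}$. Then $|\nabla a|\le R$, and the Hessian $(a_{kl})$ has the eigenvalues $w_R^3$ and $w_R$. Hence
\begin{equation}\label{hessian}
(a_{kl})\ge w_R^3\,\mathrm{Id},\qquad\Delta a=w_R+w_R^3\le2w_R.
\end{equation}
Let $j:=\im(\bar u\nabla u)$ and
\[
Z(t):=\iint\nabla a(x-y)\cdot j(x)\,\rho(y)\,dx\,dy.
\]
By \eqref{apriori}, $|Z|\le R\|u\|_2^3\|\nabla u\|_2\lesssim R$. The local conservation laws for \eqref{NLS} are
\[
\pt_t\rho=-2\diver j,\qquad
\pt_tj_k=-2\pt_l\re(\pt_k\bar u\,\pt_lu)+\tfrac12\pt_k\Delta\rho+\pt_kG(u).
\]
Integrating by parts we find, with all derivatives of $a$ evaluated at $x-y$,
\begin{equation}\label{identity}
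\begin{aligned}
Z'={}&2\iint a_{kl}\Big(\re(\pt_k\bar u\,\pt_lu)(x)\rho(y)-j_k(x)j_l(y)\Big)\,dx\,dy\\
&+\frac12\iint\Delta a\;\nabla\rho(x)\cdot\nabla\rho(y)\,dx\,dy-\iint\Delta a\;G(u(x))\rho(y)\,dx\,dy.
\end{aligned}
\end{equation}
To justify this for $H^1$ solutions, mollify $u$ and $F=F(u)$ in space. The two conservation laws then hold classically, with the nonlinear contributions $-2\im(\bar uF)$ and $\nabla\re(\bar uF)-2\re(\bar F\nabla u)$ formed from the mollified functions. All products converge in $C(I;L^1)$, because $u\in C(I;H^1)$ and $F\in C(I;L^2)$. In the limit the two contributions equal $0$ and $\nabla G(u)$. As $\nabla a$ and $(a_{kl})$ are bounded, the time integral of \eqref{identity} passes to the limit.

The second term in \eqref{identity} is non-negative. Indeed, $\nabla\rho\in L^1$, Gaussians are positive definite kernels, and for $\alpha=1,3$
\[
w_R^\alpha(x)=\frac1{\Gamma(\alpha/2)}\int_0^\infty\tau^{\alpha/2-1}e^{-\tau}e^{-\tau|x|^2/R^2}\,d\tau.
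\]
For the first term, let $b:=j/A$ on $\{u\ne0\}$ and $b:=0$ elsewhere. Then $j=Ab$ and $\re(\pt_k\bar u\,\pt_lu)=\pt_kA\,\pt_lA+b_kb_l$ almost everywhere. Since $(a_{kl})$ is even and symmetric, the first term equals
\[
2\iint a_{kl}\,\pt_kA(x)\pt_lA(x)\rho(y)\,dx\,dy+\iint a_{kl}W_kW_l\,dx\,dy,\qquad W:=A(y)b(x)-A(x)b(y).
\]
The last integral is non-negative. By \eqref{hessian}, the double integral in \eqref{mor} is therefore at most $\frac12Z'(t)$, and the claim follows from $|Z|\lesssim R$.
\end{proof}

\begin{proposition}\label{prop A}
The estimate \eqref{A} holds for every $\eps\in(0,1]$ and every compact interval $I$.
\end{proposition}

\begin{proof}
\emph{Step 1: A cut-off with small Dirichlet integral.} Let
\[
\eta_R(x):=\max\{1-s^\eps,0\},\qquad s:=|x|/R.
\]
For $s\le1$ we have $\eta_R\le1-s\le(1+s^2)^{-1}=w_R^2$. Also $w_R-\eta_R^6\le6s^\eps$ for $s\le1$, and $w_R\le1/s$ for $s\ge1$. Consequently
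\begin{gather}
\eta_R^6\le\eta_R^2\le w_R^3\le w_R,\qquad
\|\nabla\eta_R\|_2^2=2\pi\eps^2\int_0^1s^{2\eps-1}\,ds=\pi\eps,\label{eta1}\\
\int_0^\infty(w_R-\eta_R^6)(x)\,\frac{dR}R\le\frac6\eps+1\le\frac7\eps\qquad\text{for $x\ne0$}.\label{eta2}
\end{gather}

\emph{Step 2: Coercivity.} Fix $t$ and $y$, and abbreviate $\eta=\eta_R(\cdot-y)$ and $w=w_R(\cdot-y)$. The function $\eta A$ belongs to $H^1$, since $\nabla\eta\in L^p$ for some $p>2$ and $A\in L^q$ for all $q\in[2,\infty)$. It is dominated by $|u(t)|$, so \eqref{coer} applies. Using $1-2\delta\le(1-\delta)^2$ and $|\xi+\zeta|^2\le(1-\delta)^{-1}|\xi|^2+\delta^{-1}|\zeta|^2$, we get
\begin{align*}
\int\eta^6G(u)\,dx\le\int G(\eta A)\,dx&\le(1-\delta)^2\|\eta\nabla A+A\nabla\eta\|_2^2\\
&\le(1-\delta)\int w^3|\nabla A|^2\,dx+\frac1\delta\int|\nabla\eta|^2\rho\,dx.
\end{align*}
Equivalently,
\begin{equation}\label{local}
\delta\int w^3|\nabla A|^2\,dx\le\int\big(w^3|\nabla A|^2-wG(u)\big)\,dx+\frac1\delta\int|\nabla\eta|^2\rho\,dx+\int(w-\eta^6)G(u)\,dx.
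\end{equation}
Young's convolution inequality and \eqref{eta1} give
\[
\iint|\nabla\eta_R(x-y)|^2\rho(x)\rho(y)\,dx\,dy\le\|\nabla\eta_R\|_2^2\,\|\rho\|_2^2=\pi\eps\|u\|_4^4.
\]
We multiply \eqref{local} by $\rho(y)$, integrate in $y$ and $t$, and apply Lemma \ref{morawetz}. This yields
\begin{equation}\label{step2}
\int_ID_R\,dt\lesssim R+\eps\|u\|^4_{L^4_{t,x}(I)}+\int_IE_R\,dt,
\end{equation}
where
\begin{align*}
D_R&:=\iint w_R^3(x-y)|\nabla A(x)|^2\rho(y)\,dx\,dy,\\
E_R&:=\iint(w_R-\eta_R^6)(x-y)\,G(u(x))\rho(y)\,dx\,dy.
\end{align*}

\emph{Step 3: A lower bound for $D_R$.} Tile $\R^2$ by squares $\Lambda$ of side $R$. We rescale the Gagliardo-Nirenberg inequality $\|f\|_{L^6}^6\lesssim\|f\|_{L^2}^2\|f\|_{H^1}^4$ on the unit square and obtain
\begin{align*}
\|A\|_{L^6(\Lambda)}^6&\lesssim\|A\|_{L^2(\Lambda)}^2\|\nabla A\|_{L^2(\Lambda)}^4+R^{-4}\|A\|_{L^2(\Lambda)}^6\\
&\lesssim\|A\|_{L^2(\Lambda)}^2\|\nabla A\|_{L^2(\Lambda)}^2+R^{-2}\|A\|_{L^4(\Lambda)}^4.
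\end{align*}
In the second line we used \eqref{apriori}, $\|A\|_2^2=c$ and $\|A\|_{L^2(\Lambda)}^4\le R^2\|A\|_{L^4(\Lambda)}^4$. Since $w_R(x-y)\ge3^{-1/2}$ for $x,y\in\Lambda$, summing over the squares gives
\begin{equation}\label{step3}
\|u\|_6^6\lesssim D_R+R^{-2}\|u\|_4^4.
\end{equation}

\emph{Step 4: Averaging in $R$.} For $R\ge\eps^{-1}$, \eqref{step2} and \eqref{step3} imply
\[
\|u\|^6_{L^6_{t,x}(I)}\lesssim R+\eps\|u\|^4_{L^4_{t,x}(I)}+\int_IE_R\,dt.
\]
We integrate this against the probability measure $\eps^2\,dR/R$ on $[\eps^{-1},\eps^{-1}e^{1/\eps^2}]$. The average of $R$ is at most $e^{1/\eps^2}$. By \eqref{eta2}, the average of $E_R$ is at most
\[
7\eps c\int G(u)\,dx\lesssim\eps\big(\|u\|_4^4+\|u\|_6^6\big).
\]
This proves \eqref{A}.
\end{proof}

\section{Comparison with the cubic NLS and scattering}\label{sec proof}

\begin{proposition}\label{prop B}
The estimate \eqref{B} holds for every compact interval $I$.
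\end{proposition}

\begin{proof}
Let $L=L(c)$ be as in Theorem \ref{dodson}. It suffices to find $\beta=\beta(c,h)>0$ such that, for every $J=[t_0,t_1]$,
\begin{equation}\label{claim}
\|u\|^6_{L^6_{t,x}(J)}\le\beta\quad\Longrightarrow\quad\|u\|_{L^4_{t,x}(J)}\le L+1.
\end{equation}
Indeed, $I$ is a union of at most $1+\beta^{-1}\|u\|^6_{L^6_{t,x}(I)}$ intervals satisfying the hypothesis of \eqref{claim}.

Let $v$ be the solution of the cubic equation with $v(t_0)=u(t_0)$. Then $z:=u-v$ vanishes at $t_0$ and satisfies
\[
|(i\pt_t+\Delta)z|\le V|z|+|u|^5,\qquad V:=\tfrac32\big(|u|^2+|v|^2\big).
\]
By \eqref{apriori} the forcing term is small:
\[
\big\||u|^5\big\|_{N(J)}^{3/2}=\int_J\|u(t)\|_6^{15/2}\,dt\le(6h)^{1/4}\beta.
\]
Suppose that $\|z\|_{L^4_{t,x}(J')}\le1$ for some $J'=[t_0,t']\subset J$. Then $u$ and $v$ have $L^4_{t,x}(J')$-norm at most $L+1$, and \eqref{holder} shows that $\|V\|_{L^3_tL^{3/2}_x(J')}\lesssim1$. Lemma \ref{linear} now gives
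\[
\|z\|_{L^4_{t,x}(J')}\le\|z\|_{S(J')}\lesssim\beta^{2/3}.
\]
We fix $\beta$ so small that this forces $\|z\|_{L^4_{t,x}(J')}\le\frac12$. By continuity in $t'$ we conclude that $\|z\|_{L^4_{t,x}(J)}\le\frac12$, which proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The solution is global by Lemma \ref{coercive}. For a compact interval $I$, Propositions \ref{prop A} and \ref{prop B} give
\[
\|u\|^6_{L^6_{t,x}(I)}\le C\Big(e^{1/\eps^2}+\eps\|u\|^6_{L^6_{t,x}(I)}\Big)\qquad\text{for all $\eps\in(0,1]$},
\]
with $C=C(c,h)\ge1$. The left-hand side is finite by \eqref{apriori}, so the choice $\eps=(2C)^{-1}$ bounds it independently of $I$. Together with \eqref{B}, this proves \eqref{uniform}.

Now let $V:=3|u|^2+5|u|^4$. By \eqref{apriori},
\[
\big\||u|^4\big\|^3_{L^3_tL^{3/2}_x(\R)}=\int_\R\|u(t)\|_6^{12}\,dt\le6h\|u\|^6_{L^6_{t,x}(\R)}.
\]
In view of \eqref{holder} and \eqref{uniform}, it follows that $V\in L^3_tL^{3/2}_x(\R)$. Each $z\in\{u,\pt_1u,\pt_2u\}$ satisfies $|(i\pt_t+\Delta)z|\le V|z|$. Applying Lemma \ref{linear} on $[0,T]$ and letting $T\to\infty$, we get $z\in S([0,\infty))$. By H\"older, $F(u)$ and $\nabla F(u)$ then belong to $N([0,\infty))$. Duhamel's formula and \eqref{strichartz} give
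\[
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}\lesssim\|F(u)\|_{N([t_1,t_2])}+\|\nabla F(u)\|_{N([t_1,t_2])}\to0
\]
as $t_2>t_1\to\infty$. Hence $e^{-it\Delta}u(t)$ converges in $H^1$ to some $\phi_+$. The same argument applied to the solution $\overline{u(-t)}$ yields $\phi_-$.
\end{proof}

\begin{remark}\label{necessity}
Any proof of \eqref{uniform} also proves the bound of Theorem \ref{dodson} for $H^1$ data. To see this, let $v_0\in H^1$ have mass $c\in(0,\mM(Q))$, and recall that $m_c>0$. For small $\ld$, the datum $T_\ld v_0$ has positive virial and energy $O(\ld^2)$, so Theorem \ref{main} applies with $h=m_c/2$. Let $u_\ld$ be the corresponding solution. Then $v_\ld(t,x):=\ld^{-1}u_\ld(\ld^{-2}t,\ld^{-1}x)$ solves \eqref{cubic} with the extra term $\ld^2|v_\ld|^4v_\ld$. It is bounded in $L^4_{t,x}(\R)$ by $C(c,m_c/2)$, and by \eqref{apriori} it is bounded in $H^1$ uniformly in $t$ and $\ld$. By Lemma \ref{linear}, as $\ld\to0$ it converges to the solution $v$ of \eqref{cubic} in $L^4_{t,x}$ on compact subintervals of the lifespan of $v$. Hence $\|v\|_{L^4_{t,x}}\le C(c,m_c/2)$.
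\end{remark}

\begin{remark}
The argument also proves Cheng's theorem \cite{Cheng} for the 2D equation with a defocusing quintic term and $\mM(u_0)<\mM(Q)$. In that case the quintic contribution to \eqref{identity} is non-negative and can be dropped, so $G(f)$ may be replaced by $\frac12|f|^4$. Lemma \ref{coercive}, with $h=$ the energy and $2\delta=1-c/\mM(Q)$, then follows directly from \eqref{GN} and the conservation laws.
\end{remark}

\end{document}
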